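# Display and labeled proofs for primitive tense logics: a short proof by homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon (2024) stated that, for every primitive tense logic, cut-free display proofs and strict labeled proofs translate into each other in polynomial time. We give a short, self-contained proof of this correspondence. It rests on one fact: a display sequent follows from another by display and structural rules exactly when there is a homomorphism between their trees. All other rules are then handled by one argument in each direction. The display-to-labeled statement is false as printed. We give a counterexample and prove the statement, with its original size bound, under either of two corrections.

## 1. Introduction

**Previous results.** Kracht [8] showed that the tense logics with a proper display calculus in Belnap's sense [1] are those axiomatized by primitive tense axioms. Mints [11] and Restall [13] related display and labeled calculi for some modal logics. Ciabattoni, Lyon, Ramanayake and Tiu [4] represented display sequents as polytrees. They translated display proofs into labeled proofs for general path axioms, and back for path axioms.

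The only treatment of all primitive tense logics that I know is Lyon's [9, §§7–8]. It states:

- **(L1)** A cut-free display proof of size s translates in polynomial time into a strict labeled polytree proof with no more sequents and of size O(s²).
- **(L2)** A strict labeled polytree proof translates in polynomial time into a cut-free display proof.

That proof imports the admissibility of four structural rules from [2] and permutes these rules through strict proofs. It uses three lemmas to show that the reverse translation does not depend on the chosen root or partition. It then needs a derivation for each rule in each direction, and prints representative cases.

**What is new.**

1. The proof in §§3–4 has no permutation argument and uses no outside result. Each logical rule is inspected once, in a table.
2. (L2) is proved for a larger class of labeled proofs, with the explicit size bound O(s⁴).
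3. **(L1) is false as printed** (Proposition 5), because the structural rules cannot be eliminated from strict proofs. I prove it in two corrected forms. One keeps strictness unchanged and leaves Lyon's structural rules in the proof. The other builds contraction into the rules and needs no structural rule. Both have size O(s²), and the second has no more sequents than the input.

**Borrowed ideas.** The tree of a display sequent comes from [4, 9]. Testing entailment by homomorphisms is familiar from conjunctive queries [3] and strictly positive modal logic [6]. Lemma 3(e) is the Jónsson–Tarski law for conjugate operators [5]. Building contraction into rules goes back to Kleene [7] and to the closure condition used by Negri [12]. Derivations are lifted along homomorphisms, within one nested calculus, in [10].

## 2. The calculi and the theorem

Formulas are built from atoms, ⊤ and ⊥ by ¬, ∧, ∨, → and the tense operators G, F, H, P. As in [9], fix a finite set 𝒫 of primitive tense axioms in the normal form

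α → β₁ ∨ … ∨ βₘ.

Here α and the βⱼ are built from atoms and ⊤ by ∧, F, P, and no atom occurs twice in α. Constants in O(·) may depend on 𝒫.

### The display calculus

*Structures* are given by X ::= A | I | ∗X | •X | X∘X, where A is a formula. A *display sequent* has the form X ⊢ Y. Write **◇X for ∗•∗X**. The letter μ stands for • or ◇, and μ′ for the other one.

If σ assigns structures to atoms, ασ is the structure obtained from α by replacing p, ⊤, ∧, F, P with σ(p), I, ∘, ◇, •. The structures βⱼσ are defined in the same way.

The display rules are reversible:

- X ⊢ Z∘∗Y ⇔ X∘Y ⊢ Z ⇔ Y ⊢ ∗X∘Z
- X∘∗Z ⊢ Y ⇔ X ⊢ Y∘Z ⇔ ∗Y∘X ⊢ Z
- ∗X ⊢ Y ⇔ ∗Y ⊢ X, and X ⊢ ∗Y ⇔ Y ⊢ ∗X
- ∗∗X ⊢ Y ⇔ X ⊢ Y ⇔ X ⊢ ∗∗Y
- X ⊢ •Y ⇔ •X ⊢ Y

The next rules rewrite one whole side of a sequent, from premise to conclusion:

- on either side, reversibly: X ↔ I∘X, I ↔ ∗I, X∘(Y∘Z) ↔ (X∘Y)∘Z and X∘Y ↔ Y∘X;
- on either side: X∘X ⇝ X (contraction) and I ⇝ •I;
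- on the left: X ⇝ Z∘X (weakening) and I ⇝ ⊤;
- on the right: X ⇝ X∘Z (weakening) and I ⇝ ⊥.

Call all the rules so far **silent**. The remaining rules of the cut-free calculus are in the first three columns of the table. The last two columns will describe the labeled calculus.

| Rule | Premises | Conclusion | K | K₁; …; Kₘ |
|---|---|---|---|---|
| *Initial* | | | | |
| id | none | p ⊢ p | p∘∗p | none |
| ⊥l | none | ⊥ ⊢ I | ⊥ | none |
| ⊤r | none | I ⊢ ⊤ | ∗⊤ | none |
| *Decomposition* | | | | |
| ¬l | ∗A ⊢ Y | ¬A ⊢ Y | ¬A | ∗A |
| ¬r | X ⊢ ∗A | X ⊢ ¬A | ∗¬A | A |
| ∧l | A∘B ⊢ Y | A∧B ⊢ Y | A∧B | A∘B |
| ∧r | X ⊢ A; X ⊢ B | X ⊢ A∧B | ∗(A∧B) | ∗A; ∗B |
| ∨l | A ⊢ Y; B ⊢ Y | A∨B ⊢ Y | A∨B | A; B |
| ∨r | X ⊢ A∘B | X ⊢ A∨B | ∗(A∨B) | ∗A∘∗B |
| →l | X ⊢ A; B ⊢ Y | A→B ⊢ ∗X∘Y | A→B | ∗A; B |
| →r | X∘A ⊢ B | X ⊢ A→B | ∗(A→B) | A∘∗B |
| Fl | A ⊢ ◇Y | FA ⊢ Y | FA | ◇A |
| Pl | A ⊢ •Y | PA ⊢ Y | PA | •A |
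| Gr | •X ⊢ A | X ⊢ GA | ∗GA | ◇∗A |
| Hr | ◇X ⊢ A | X ⊢ HA | ∗HA | •∗A |
| *Propagation* | | | | |
| Gl | A ⊢ Y | GA ⊢ •Y | •GA | A |
| Hl | A ⊢ Y | HA ⊢ ◇Y | ◇HA | A |
| Fr | X ⊢ A | ◇X ⊢ FA | •∗FA | ∗A |
| Pr | X ⊢ A | •X ⊢ PA | ◇∗PA | ∗A |
| *For each axiom* | | | | |
| pt | β₁σ ⊢ Y; …; βₘσ ⊢ Y | ασ ⊢ Y | ασ | β₁σ; …; βₘσ |

### Trees

A *literal* is a structure A or ∗A, where A is a formula. A *tree* is a finite nonempty tree with arbitrarily oriented edges and a finite multiset of literals at each vertex. Trees are the labeled polytree sequents of [9]. An edge from x to y is the relational atom Rxy. A literal A at x is x:A in the antecedent, and ∗A at x is x:A in the succedent.

Each structure X has a rooted tree ⟦X⟧:

- A literal gives one vertex carrying that literal, and I gives one bare vertex.
- ⟦X∘Y⟧ is ⟦X⟧ and ⟦Y⟧ glued at their roots.
- ⟦•X⟧ is ⟦X⟧ with a new root and an edge from the old root to the new one.
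- ⟦∗•X⟧ is ⟦∗X⟧ with a new root and an edge from the new root to the old one.
- ⟦∗I⟧ = ⟦I⟧, ⟦∗∗X⟧ = ⟦X⟧ and ⟦∗(X∘Y)⟧ = ⟦∗X∘∗Y⟧.

Thus ⟦◇X⟧ is ⟦•X⟧ with the new edge reversed, and ⟦∗μX⟧ = ⟦μ′∗X⟧. Moreover,

(1) ⟦μX∘Y⟧ and ⟦X∘μ′Y⟧ are the same tree, rooted at the two ends of one edge.

Let ⟦X ⊢ Y⟧ be ⟦X∘∗Y⟧ with the root forgotten. This is Lyon's translation 𝔏. The symbol ≅ denotes isomorphism, ignoring roots.

Every rooted tree is ⟦W⟧ for a structure W of linear length. Take the ∘-product of I, the literals at the root, and one factor μW′ for each branch, with W′ obtained recursively. Lyon's reverse translation 𝔇 is this recursion spread over the two sides of ⊢. So 𝔇(T) has linear length and ⟦𝔇(T)⟧ ≅ T.

A *homomorphism* S ⟶ T is a map h of vertices that preserves oriented edges, such that each literal at v also occurs at h(v). Multiplicities are ignored.

For a vertex x of T, write **x ⊨ X** if some homomorphism ⟦X⟧ ⟶ T sends the root to x. Then:

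- x ⊨ X∘Y iff x ⊨ X and x ⊨ Y;
- x ⊨ ◇X iff some successor of x satisfies X;
- x ⊨ •X iff some predecessor of x satisfies X.

A witnessing homomorphism can be found in polynomial time, working from the leaves of ⟦X⟧ to its root.

When x is understood, **T+X** is T with a fresh copy of ⟦X⟧ glued by its root to x.

### The labeled calculus

For an instance of a row of the table, a **folded inference** is:

(F) from T+K₁, …, T+Kₘ infer T, provided x ⊨ K in T.

The inferences in Lyon's strict polytree proofs, which I call **strict inferences**, are the following.

- For initial and propagation rows, all instances of (F).
- For decomposition rows, the instances of (F) with one occurrence of the literal K at x deleted from each premise.
- For pt, the instances of (F) in which T = S+K for some tree S.

The first two items are the calculus G3Kt on polytrees. The third is Lyon's primitive tense rule under his conditions (P1)–(P7), since his φ(α), instantiated with the trees ⟦σ(p)⟧, is built by the same recursion as ⟦ασ⟧. As his proofs do, I take the copies of ⟦σ(p)⟧ to be rooted copies that meet the rest only at their roots. He also admits contracted pt rules, which identify label variables of φ(α). Their strict instances are again instances of (F), and I count them as strict.

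Lyon's strict **structural rules** are:

- *weakening*: from T infer T+X;
- *merging*: identify two successors, or two predecessors, of a vertex;
- *contraction*: delete one of two equal literals at a vertex.

In each of them the premise maps homomorphically to the conclusion.

### The theorem

As in [9], the *length* of a display sequent counts its formulas and structural symbols, and the length |T| of a tree counts its edges and literals. Each formula counts as 1. For a proof Π, let q be its number of sequents, w their maximal length, and s = qw its *size*. Inferences are given together with their rule and substitution.

**Theorem 1.** The following translations are computable in polynomial time.

**(A)** A cut-free display proof Π of δ translates into each of these polytree proofs of ⟦δ⟧:

- **(A1)** a proof by folded inferences alone, with at most q sequents of length at most qw, and so of size at most s²;
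- **(A2)** a proof by structural rules and at most q strict inferences, of size O(s²).

**(B)** Let Π be a proof of a tree T by any mixture of strict, folded and structural inferences. Let ⟦δ⟧ ≅ T, and let n be the larger of w and the length of δ. Then Π translates into a cut-free display proof of δ with O(qn²) sequents of length O(n²).

Taking δ = 𝔇(T) in (B) gives n = O(w) and proves (L2). Section 5 adds a variant of (A1) that leaves the logical rules of G3Kt unchanged.

## 3. From display proofs to labeled proofs

**Lemma 2.**

(a) If δ′ follows from δ by a silent rule, then ⟦δ⟧ ⟶ ⟦δ′⟧.

(b) In each row of the table, the tree of the conclusion is isomorphic to ⟦K∘X∘∗Y⟧, where an absent X or Y is read as I. The tree of the j-th premise is isomorphic to ⟦Kⱼ∘X⟧ or ⟦Kⱼ∘∗Y⟧, according as it contains X or Y.

*Proof.* (a) The reversible rules do not change the tree. For the rule that moves •, this is (1). For contraction, map both copies onto the remaining one. For every other rule, the tree of the premise is a subtree of the tree of the conclusion.

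(b) By (1), ⟦U ⊢ μY⟧ ≅ ⟦μU∘∗Y⟧ and ⟦μX ⊢ U⟧ ≅ ⟦μ′∗U∘X⟧. This settles the eight modal rows. The other rows are immediate from the definition of ⟦·⟧. ∎

**Proof of (A1).** We show by induction on Π:

> If ⟦δ⟧ ⟶ T, then T has a proof by folded inferences with at most q sequents, each of length at most |T| + (q−1)w.

If the last rule is silent, the tree of its premise also maps to T, by Lemma 2(a). Apply the induction hypothesis with the same T.

Otherwise the last rule is a row of the table, with premises δ₁, …, δₘ, where m = 0 is allowed. By Lemma 2(b), some vertex x of T satisfies K, X and ∗Y. Apply (F) at x. In T+Kⱼ the vertex x satisfies Kⱼ, X and ∗Y, so ⟦δⱼ⟧ ⟶ T+Kⱼ. The induction hypothesis therefore proves each premise. We have added one sequent, and |T+Kⱼ| ≤ |T| + w because ⟦Kⱼ⟧ is a subtree of ⟦δⱼ⟧. This gives both bounds.

Now take T = ⟦δ⟧, so that |T| ≤ w. The construction makes one pass through Π, carrying a homomorphism along, and so takes polynomial time. ∎

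**Proof of (A2).** Consider an inference (F) in the proof just built. For initial and propagation rows it is already strict. For the other rows, infer T+K from the trees T+Kⱼ by one strict inference. For pt, first weaken each premise to T+K+Kⱼ.

It remains to pass from T+K to T. Let h witness x ⊨ K. Treat the new vertices v in order of distance from x. The neighbor u of v towards x already coincides with h(u). So v and h(v) are two successors, or two predecessors, of h(u), and we merge them. At the end, each added literal duplicates a literal of T, and we contract it.

This takes |⟦K⟧| ≤ w steps. The whole proof therefore has O(qw) sequents of length O(qw). ∎

## 4. From labeled proofs to display proofs

We need the converse of Lemma 2(a). In Lemmas 3 and 4, ⟹ and ⇔ denote derivability and interderivability by silent rules.

Write **X ≤ Y** if Y ⊢ Z ⟹ X ⊢ Z, where Z is a variable for an arbitrary structure. This is a preorder. Write X ≡ Y if X ≤ Y ≤ X. Abbreviate the sequent X ⊢ I by [X], so that

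(2) X ⊢ Z ⇔ X ⊢ I∘Z ⇔ [X∘∗Z].

**Lemma 3.** Each of the following laws costs a bounded number of steps.

(a) Up to ≡, the operation ∘ is associative and commutative with unit I. Also X∘Y ≤ X ≤ X∘X.

(b) The operations ∘, • and ◇ are monotone for ≤.

(c) ∗I ≡ I, ∗∗X ≡ X, ∗(X∘Y) ≡ ∗X∘∗Y and ∗•X ≡ ◇∗X.

(d) [μX∘Y] ⇔ [X∘μ′Y].

(e) μX∘Y ≤ μ(X∘μ′Y).

*Proof.* Part (a) restates the structural rules on the left. For the rest, note that

(3) ∗•X ⊢ Z ⇔ ∗Z ⊢ •X ⇔ •∗Z ⊢ X.

(b) Each of X∘Y ⊢ Z, Y∘X ⊢ Z, •X ⊢ Z and ◇X ⊢ Z is interderivable with a sequent X ⊢ Z′, where Z′ does not depend on X. The first three cases are display rules. In the last, (3) gives ◇X ⊢ Z ⇔ •∗Z ⊢ ∗X ⇔ X ⊢ ◇Z. So we display the argument, apply the given inequality, and go back.

(c) The first two laws are rules. The third follows from

∗(X∘Y) ⊢ Z ⇔ ∗Z ⊢ X∘Y ⇔ ∗X∘∗Z ⊢ Y ⇔ ∗X ⊢ Y∘∗∗Z ⇔ ∗Y∘∗X ⊢ ∗∗Z ⇔ ∗Y∘∗X ⊢ Z.

For the fourth, (3) gives ∗•X ⊢ Z ⇔ •∗Z ⊢ X ⇔ •∗Z ⊢ ∗∗X ⇔ ∗•∗∗X ⊢ Z.

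(d) Using (2) in the last step,

[•X∘Y] ⇔ •X ⊢ I∘∗Y ⇔ •X ⊢ ∗Y ⇔ X ⊢ •∗Y ⇔ [X∘◇Y].

The case μ = ◇ follows by commutativity.

(e) By (a) and (b), μ′(Y∘∗Z) ≤ μ′(Y∘∗Z)∘μ′(Y∘∗Z) ≤ μ′Y∘μ′∗Z. With (2) and (d), this gives

μ(X∘μ′Y) ⊢ Z ⇔ [X∘μ′Y∘μ′∗Z] ⟹ [X∘μ′(Y∘∗Z)] ⇔ [μX∘Y∘∗Z] ⇔ μX∘Y ⊢ Z. ∎

**Lemma 4 (homomorphism lemma).** If ⟦δ⟧ ⟶ ⟦δ′⟧, then δ ⟹ δ′. If both sequents have length at most n, the derivation has O(n²) sequents of length O(n²) and is computable in polynomial time.

*Proof.* Call a structure *normal* if it is built from I and literals by ∘, • and ◇. Pushing stars inward by Lemma 3(b,c) makes any structure normal without changing its tree. By (2), we may therefore assume that δ = [U] and δ′ = [W], with U and W normal and of length O(n).

The structure W is a ∘-product of factors, each of which is I, a literal, or of the form μW₀. The literal factors are the literals at the root of ⟦W⟧. The factors μW₀ correspond to the edges at the root. By Lemma 3(a), any factor can be moved to the front.

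If W ≡ μW₀∘V is such a rearrangement, call W₀∘μ′V a *pivot* of W. It is normal. By (1), it has the same tree as W, with the root moved across the chosen edge. By Lemma 3(d), [W] ⇔ [W₀∘μ′V]. After at most n pivots, we may thus assume that the homomorphism sends root to root. It now suffices to prove:

> If U and W are normal and the root of ⟦W⟧ satisfies U, then W ≤ U.

We use induction on U, for all W at once.

- If U = I, then W ≡ I∘W ≤ I.
- If U is a literal, it is a factor of W, so W ≡ U∘V ≤ U.
- If U = U₁∘U₂, then W ≤ W∘W ≤ U₁∘U₂ by induction and monotonicity.
- If U = μU₁, then U₁ is satisfied by a neighbor of the root whose edge corresponds to a factor μW₀. That neighbor is the root of the pivot. By Lemma 3(e), induction and monotonicity,

  W ≡ μW₀∘V ≤ μ(W₀∘μ′V) ≤ μU₁.

For the bounds, note that normalization takes O(n) steps. A pivot adds a bounded number of symbols, and only O(n) pivots are nested, so every W that occurs has length O(n). Moving a factor to the front, one bracket at a time, takes O(n) steps. This is done O(n) times, giving O(n²) steps in all. Each nested use of monotonicity adds O(n) symbols to the right-hand side, so all lengths are O(n²). ∎

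**Proof of (B).** Represent each tree in Π by a display sequent of length O(n) that has this tree, using δ for the end sequent. For each inference of Π, from T₁, …, Tₘ to T, we derive the representative of T from those of the Tⱼ.

If the inference is structural, then T₁ ⟶ T and Lemma 4 applies.

Otherwise it comes from a row of the table and a vertex x with x ⊨ K. Each Tⱼ is T+Kⱼ, possibly minus one literal, so Tⱼ ⟶ T+Kⱼ. Choose W of length O(n) such that ⟦W⟧ is T rooted at x. Take the display rule of the same row with

X := W and Y := ∗W.

By Lemma 2(b), its j-th premise has the tree T+Kⱼ. Lemma 4 derives that premise from the representative of Tⱼ. The tree of its conclusion consists of ⟦K⟧ and at most two copies of T, glued at x. This tree maps to T because x ⊨ K. Lemma 4 then derives the representative of T.

The sequents of this display inference have length O(n). Only pt needs a comment. If an atom p occurs in some βⱼ, then ⟦σ(p)⟧ is a subtree of Tⱼ, so σ(p) can be chosen of length O(n). Otherwise take σ(p) = I, which preserves x ⊨ K.

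Each inference of Π thus costs at most one rule from the table and m+1 uses of Lemma 4. The bounds follow. ∎

This completes the proof of Theorem 1.

## 5. Complements

### The correction is necessary

**Proposition 5.** (L1) is false for 𝒫 = {F⊤ → P⊤}.

*Proof.* Let r be an atom. The rules ⊤r, Pr and pt give in turn I ⊢ ⊤, •I ⊢ P⊤ and ◇I ⊢ P⊤. Since ◇r ≤ ◇I, the sequent ◇r ⊢ P⊤ has a cut-free display proof. Its tree is

Rxy, y:r ⇒ x:P⊤.

No strict inference has this conclusion. It is not initial. The only candidate logical rule, Pr, needs a predecessor of x. The rule pt has no contracted forms and must use the edge Rxy, so y:r lies in its context. But condition (P6) of [9] requires the context to share only the label x with that edge. ∎

The sequent Rxy ⇒ x:P⊤ does have a strict proof, by ⊤r, Pr and pt. So weakening cannot be eliminated from strict proofs, contrary to the last theorem of [9, §5].

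### Keeping the logical rules of G3Kt

In (A1), decomposition rules retain their principal formula. This can be avoided, again without permuting rules.

**Proposition 6.** In (A1), all inferences other than pt can be taken to be strict. The translation still takes polynomial time and produces at most q sequents. The bounds qw and s² still hold if, in both calculi, each formula counts with its number of symbols. If 𝒫 is empty, they also hold in the original measure, so (L1) is then true as printed.

*Proof.* Let cl(T) be the closure of T under this operation: for an instance of a decomposition row, if x ⊨ Kⱼ for some j, add the literal K at x. The closure may have infinitely many literals, but membership is decided in polynomial time by working through subformulas.

Repeat the induction of (A1) with the weaker hypothesis ⟦δ⟧ ⟶ cl(T). Passing from a conclusion to a premise can only enlarge cl(T), since the closure restores a deleted literal. So we need only explain how to apply a row when x ⊨ K holds in cl(T).

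*Initial and propagation rows.* The closure never adds the literals of K. Hence x ⊨ K holds in T itself.

*Decomposition rows.* If the literal K is at x in T, apply the strict rule. Otherwise x ⊨ Kⱼ already holds in cl(T) for some j. Continue with the j-th premise and the same T.

*The rule pt.* Let h witness x ⊨ ασ in cl(T). Suppose a literal L at a vertex v of ⟦ασ⟧ is missing at h(v) in T. Then the closure added it, because h(v) ⊨ L′ for some entry L′ in the last column of its row. Replace L by a copy of ⟦L′⟧ glued at v, and extend h. Repeat while possible. Each step shortens formulas and does not increase the number of symbols.

No atom occurs twice in α, so the final tree is ⟦ασ′⟧ for some σ′, and x ⊨ ασ′ holds in T. Apply (F) with σ′. In a closed tree, every vertex satisfying σ′(p) satisfies σ(p), as one sees by undoing the replacements. Hence x ⊨ βⱼσ holds in cl(T+βⱼσ′), and the induction continues. The tree ⟦βⱼσ′⟧ has no more symbols than ⟦βⱼσ⟧, which gives the bounds. ∎

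The change of measure in Proposition 6 cannot be avoided.

**Proposition 7.** Let 𝒫 = {p∧F⊤ → Fp}, and count each formula as 1. For distinct atoms a₁, …, aₙ, put

C = a₁∧(…∧(aₙ∧F⊤)) and D = a₁∧(…∧aₙ).

Then C ⊢ FⁿD has a cut-free display proof of size O(n). Every proof of its tree by strict logical inferences and folded pt inferences has size at least n³.

*Proof.* Put X = C∘◇I. Derive C ⊢ D one conjunct at a time, and weaken it to X ⊢ D. From X ⊢ E we get ◇X ⊢ FE by Fr, then X∘◇I ⊢ FE by pt, and then X ⊢ FE by Lemma 3. After n rounds we have X ⊢ FⁿD. Now turn ◇I into F⊤ by I ⇝ ⊤ and Fl, turn F⊤ into C by weakening and ∧l, and contract. This uses O(n) sequents of bounded length.

Read a labeled proof of x:C ⇒ x:FⁿD upwards. Give x level 0, and let each edge go up one level. There is no edge, and so no use of pt, until C is fully decomposed. That takes more than n inferences and leaves only ⊤ and the aᵢ in the antecedent.

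Afterwards only pt adds antecedent formulas. Each vertex it creates carries only literals of some older vertex one level lower. Since Fr also moves up one level, subformulas of D occur in the succedent only on levels n and above.

Call a vertex *full* if it has all the aᵢ in the antecedent. A full vertex on level k comes with full vertices on all levels 0, …, k. It therefore suffices to find a full vertex on level n or above, for its sequent has length at least n².

Suppose there is none. Evaluate subformulas of D at a vertex by making exactly its antecedent atoms true. Then D is false wherever it occurs in the succedent. Follow the branch that picks a false conjunct at each ∧r. Copies made by pt preserve falsity, so all succedent atoms on this branch are false. The branch never reaches an initial sequent, which is a contradiction. ∎
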